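\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=*, widest=iii}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
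\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title[Toric embeddings without normality]{Toric embeddings without normality, and quotient presentations of schemes and stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a scheme of finite type over a field is a closed subscheme of a toric variety if and only if any two of its points lie in a common affine open subscheme. For normal varieties this is W\l odarczyk's embedding theorem; the non-normal case was left open by Foster, Gross and Payne. If any $k$ points of the scheme have a common affine neighbourhood, the toric variety can be chosen with the same property. This proves a conjecture of W\l odarczyk, which Hausen had established for $\QQ$-factorial varieties. We also give equivariant versions. The proofs rest on a quotient presentation: a scheme is a good quotient of a quasi-affine scheme by a torus if and only if its diagonal is affine. In characteristic zero we prove the same statement for algebraic spaces and algebraic stacks, with a reductive group in place of the torus.
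\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field and $X$ a scheme of finite type over $K$. For $k\geq1$, one says that $X$ is an \emph{$A_k$ scheme} if any $k$ points of $X$ lie in a common affine open subscheme. This property passes to closed subschemes. Quasi-projective schemes are $A_k$ for every $k$, and toric varieties are $A_2$. Over an algebraically closed field, W\l odarczyk \cite{Wl} proved that every normal $A_2$ variety is a closed subvariety of a toric variety. He also proved that every normal variety is a closed subvariety of a toric \emph{prevariety}, where separatedness is not required.

Two questions remained. The first is to characterize the non-normal schemes that embed in toric varieties; it is raised in \cite[Introduction]{Hau02} and stated as an open problem by Foster, Gross and Payne \cite[\S1]{FGP}. The second is whether the ambient toric variety can be chosen $A_k$ when $X$ is $A_k$; this is the subject of W\l odarczyk's conjecture \cite[5.3]{Wl}, see \cite[Introduction]{Hau02}. We answer both. Unless it is stated otherwise, $X$ may be non-normal, reducible and non-reduced.

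\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item (Theorem~\ref{thm:Ak}.) The scheme $X$ is a closed subscheme of a toric variety if and only if it is $A_2$. If $X$ is $A_k$ with $k\geq2$, the toric variety can be chosen $A_k$. Every separated $X$ is a closed subscheme of a toric prevariety. This solves the problem of \cite[\S1]{FGP} and proves the conjecture \cite[5.3]{Wl}.
\item (Theorems~\ref{thm:diag} and~\ref{thm:normal}.) A separated scheme with an action of a diagonalizable group embeds in a toric prevariety, with the group acting through the torus, if and only if it is covered by stable affine open subschemes. Over an algebraically closed field, a normal variety with an action of a connected linear algebraic group embeds equivariantly in a toric prevariety which is $A_k$ for exactly the same values of $k$.
\item (Theorem~\ref{thm:presentation}, Corollary~\ref{cor:torus-quotient}.) The scheme $X$ is a good quotient of a quasi-affine scheme by a split torus if and only if its diagonal is affine.
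\item (Theorem~\ref{thm:stacks}, Corollary~\ref{cor:spaces}.) Let $K$ have characteristic zero. A quasi-separated algebraic stack of finite type over $K$ is a good quotient of a quasi-affine scheme by a product of two general linear groups if and only if its diagonal is affine. In particular, every separated algebraic space of finite type is such a quotient, equivariantly for any given action of a linear algebraic group.
\end{enumerate}

No hypothesis on invertible sheaves on $X$ is made. For instance, (A) applies to a proper $A_2$ scheme with trivial Picard group.

\subsection*{Earlier work}
Hausen \cite{Hau02} showed that a variety embeds in a smooth toric prevariety with affine diagonal if and only if it is divisorial, that is, if it has an ample family of line bundles. He obtained the $A_k$ statement for $\QQ$-factorial varieties and equivariant embeddings of normal divisorial varieties. In \cite{Hau00} he constructed equivariant embeddings of all normal complex varieties with an action of $\mathbb{C}^*$. Hausen and Schr\"oer \cite{HS} found normal surfaces that embed neither in a simplicial toric prevariety nor in one with affine diagonal. So singular ambient spaces cannot be avoided in (A). For divisorial schemes, embeddings in toric prevarieties can also be obtained from the multihomogeneous spectra of Brenner and Schr\"oer \cite{BS}; see \cite{KSU}.

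Statement (D) should be compared with the theorem of Totaro \cite{Totaro} and Gross \cite{Gross}: a stack with affine stabilizers has the form $[W/\GL_n]$ with $W$ quasi-affine if and only if every coherent sheaf on it is a quotient of a vector bundle. Statement (D) needs no vector bundles, but it presents the stack as a good quotient, and the group need not act freely on the fibres.

\subsection*{Method}
We follow the strategy of Cox \cite{Cox} and Hausen \cite{Hau02}: write $X$ as a quotient of a quasi-affine scheme by a torus, and embed that scheme in a graded affine space. In these works, and in the theory of Cox rings \cite{ADHL}, the graded algebra comes from line bundles or from Weil divisors. The new ingredient is a graded algebra attached to an arbitrary quasi-projective open subscheme $U\subseteq X$ (Proposition~\ref{prop:algebra}). It resembles an extended Rees algebra. Its generators of positive degree have poles along $X\smallsetminus U$, and its generators of degree $-1$ vanish there to such a high order that the part of degree zero is exactly $\cO_X$. Normality plays no role.

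The ambient space is then glued from quotients of the affine space, in the manner of \cite{ANH}. The condition that governs the gluing is that a degree lies in the relative interior of a cone of weights, as for the bunches of cones of Berchtold and Hausen \cite{BH}. We do not use W\l odarczyk's theorem. Section~\ref{sec:stacks}, which proves (D), is independent of Sections~\ref{sec:algebras}--\ref{sec:consequences}.

\section{Conventions}\label{sec:conventions}

Schemes, algebraic spaces and algebraic stacks are quasi-separated and of finite type over the field $K$, except in Lemma~\ref{lem:serre}(i) and for one inverse limit in the proof of Theorem~\ref{thm:stacks}. The scheme $X$ to be embedded is nonempty. A \emph{variety} is an integral separated scheme. A \emph{toric prevariety} is an integral scheme containing a split torus $\Spec K[M]$ as an open subscheme and covered by open subschemes $\Spec K[P]$, where the $P\subseteq M$ are finitely generated saturated submonoids generating the lattice $M$. A \emph{toric variety} is a separated toric prevariety; it is the toric variety of a fan. For a section $s$ of an invertible sheaf on $Y$, we write $Y_s$ for the locus where $s$ does not vanish. A finite subset of a quasi-projective scheme lies in an affine open subscheme \cite[Tag~01ZY]{Stacks}.

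The letter $G$ denotes an affine group scheme of finite type over $K$, possibly trivial. On a noetherian algebraic stack, every quasi-coherent sheaf is the filtered union of its coherent subsheaves \cite[Prop.~15.4]{LMB}. Thus a $G$-equivariant quasi-coherent sheaf is the filtered union of its $G$-stable coherent subsheaves, and a $G$-module is the union of its finite-dimensional submodules. The complement of a $G$-stable open subscheme $U\subseteq X$ is the zero set of a $G$-stable ideal, namely the ideal of the reduced complement of $[U/G]$ in $[X/G]$.

Let $H$ be a split torus or, in characteristic zero, a product of general linear groups. A \emph{good quotient} by $H$ is an affine morphism $\pi\colon W\to\cX$, together with an action of $H$ on the $\cO_\cX$-algebra $\pi_*\cO_W$, such that $\cO_\cX\to(\pi_*\cO_W)^H$ is an isomorphism. Then $\cO_\cX$ is a direct summand of $\pi_*\cO_W$, and in particular $\pi$ is surjective.

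\begin{lemma}\label{lem:Ak}
\begin{enumerate}
\item Suppose that any $k$ points of $X$ lie in a common member of a family of open subschemes. Then a finite subfamily has the same property.
\item An $A_2$ scheme is separated.
\item The union of two invariant affine open subschemes of a toric variety has an equivariant affine morphism to $\PP^1$. In particular, a toric variety is $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are well known. (i) The topological product $|X|^k$ is quasi-compact. (ii) The open subschemes $U\times U$, with $U\subseteq X$ affine, cover $X\times X$, and the diagonal is closed in each of them. (iii) For cones $\sigma,\tau$ of a fan, there is a character $m$ which is nonnegative on $\sigma$, nonpositive on $\tau$, and satisfies $\sigma\cap m^\perp=\sigma\cap\tau=\tau\cap m^\perp$ \cite[Lem.~1.2.13]{CLS}. It defines a morphism $U_\sigma\cup U_\tau\to\PP^1$, and the preimages of the two standard charts are $U_\sigma$ and $U_\tau$.
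\end{proof}

\begin{lemma}\label{lem:serre}
\begin{enumerate}
\item Let $v\colon S'\to S$ be an affine morphism of quasi-compact quasi-separated algebraic spaces such that $\cO_S\to v_*\cO_{S'}$ has an $\cO_S$-linear retraction. If $S'$ is affine, so is $S$.
\item If $\pi\colon W\to\cX$ is a good quotient and $W$ is a separated scheme, then $\cX$ has affine diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A quasi-coherent sheaf $\cH$ on $S$ is a direct summand of $\cH\otimes v_*\cO_{S'}=v_*v^*\cH$, which has no higher cohomology. By Serre's criterion for quasi-compact quasi-separated algebraic spaces \cite[Tag~07V6]{Stacks}, $S$ is affine.

(ii) Let $U\to\cX$ be a smooth surjection with $U$ affine, and put $R=U\times_\cX U$. The scheme $W_U=W\times_\cX U$ is affine. As $W$ is separated, $W\times_\cX R=W_U\times_WW_U$ is affine. By (i), $R$ is affine. So $R\to U\times U$ is affine, and this is the base change of the diagonal of $\cX$ along a smooth surjection.
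\end{proof}

\section{Graded algebras attached to open subschemes}\label{sec:algebras}

In this section $X$ is a scheme with affine diagonal and with an action of $G$. Every morphism from an affine scheme to $X$ is then affine.

\subsection{One open subscheme}

\begin{definition}\label{def:Gqp}
An open subscheme $U\subseteq X$ is \emph{$G$-quasi-projective} if it is $G$-stable and carries an ample $G$-linearized invertible sheaf.
\end{definition}

For example, a $G$-stable affine open subscheme is $G$-quasi-projective.

\begin{lemma}\label{lem:sections}
Let $U$ be $G$-quasi-projective. There are a $G$-linearized invertible sheaf $\cL$ on $U$ and a finite-dimensional $G$-submodule $V\subseteq\Gamma(U,\cL)$ generating $\cL$ such that $U_s$ is affine for every $s\in V$.
\end{lemma}

\begin{proof}
A sufficiently large finite-dimensional $G$-module $E$ of sections of a very ample linearized sheaf gives an equivariant immersion $U\to\PP(E)$. Its scheme-theoretic image $\overline U$ is $G$-stable and contains $U$ as an open subscheme. Let $\cK$ be a $G$-stable ideal of $\cO_{\overline U}$ with zero set $\overline U\smallsetminus U$, and choose $n\geq1$ such that $\cK(n)$ is globally generated. Let $\cL=\cO(n)|_U$ and let $V$ be the image of $\Gamma(\overline U,\cK(n))$ in $\Gamma(U,\cL)$. If $s\in V$ is the image of $\tilde s$, viewed as a section of $\cO_{\overline U}(n)$, then $U_s=\overline U_{\tilde s}$ is affine.
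\end{proof}

\begin{proposition}\label{prop:algebra}
Let $U\subseteq X$, $\cL$ and $V$ be as in Lemma~\ref{lem:sections}, and let $B$ be a basis of $V$. There is a $G$-equivariant $\ZZ$-graded quasi-coherent $\cO_X$-algebra $\cR$ of finite type with the following properties.
\begin{enumerate}
\item $\cR_0=\cO_X$.
\item $\cR|_U=\bigoplus_{n\in\ZZ}\cL^n$.
\item The inclusion $V\subseteq\Gamma(U,\cL)$ lifts to a $G$-linear map $V\to\Gamma(X,\cR_1)$. For $s\in B$, the locus where $s$ does not vanish on $\Spec_X\cR$ is the preimage of $U_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j\colon U\to X$ be the inclusion and put $\cS=\bigoplus_{n\in\ZZ}j_*\cL^n$. Let $q\colon\Spec_U(\bigoplus_n\cL^n)\to U$ be the $\Gm$-torsor of $\cL$, and let $\cK\subseteq\cO_X$ be a $G$-stable ideal with zero set $X\smallsetminus U$.

\emph{Step 1: generators of positive degree.} An element $s\in B$ is a global section of $\cS_1$, and $\cS[s^{-1}]$ is the direct image on $X$ of the structure sheaf of $q^{-1}(U_s)$. This scheme is affine and of finite type, so its morphism to $X$ is affine and of finite type. Hence $\cS[s^{-1}]$ is an $\cO_X$-algebra of finite type and
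\begin{equation}\label{eq:loc}
\Spec_X\cS[s^{-1}]=q^{-1}(U_s).
\end{equation}
Every homogeneous local section of $\cS[s^{-1}]$ is locally of the form $g/s^m$ with $g$ of positive degree. So we can choose $N\geq1$ and $G$-stable coherent subsheaves $\cF_n\subseteq\cS_n$, for $1\leq n\leq N$, such that $V\subseteq\Gamma(X,\cF_1)$ and, for every $s\in B$, the $\cO_X$-algebra $\cS[s^{-1}]$ is generated by $s^{-1}$ and the images of the $\cF_n$.

\emph{Step 2: generators of degree $-1$.} The kernel $\cN$ of $\cO_X\to j_*\cO_U$ is a coherent ideal vanishing on $U$, so it is killed by a power of $\cK$. By the Artin--Rees lemma, some positive power $\cJ$ of $\cK$ satisfies $\cJ\cap\cN=0$. We identify $\cJ$ with its image in $\cS_0=j_*\cO_U$.

Choose a $G$-stable coherent subsheaf $\cI_0\subseteq\cS_{-1}$ whose restriction to $U$ is $\cL^{-1}$. For $1\leq n\leq N$, the coherent sheaf $(\cF_n\cI_0^n+\cJ)/\cJ$ vanishes on $U$. So there is $m$ such that $\cK^m$ kills all these sheaves. Put $\cI=\cK^m\cI_0$. Then $\cI|_U=\cL^{-1}$, and
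\begin{equation}\label{eq:deep}
\cF_n\,\cI^n\subseteq\cJ\qquad(1\leq n\leq N).
\end{equation}

\emph{Step 3: the algebra.} Grade $\cS\times\cO_X/\cJ$ by placing the second factor in degree $0$. Let $\cR$ be its $\cO_X$-subalgebra generated by the $\cF_n\times0$ and by $\cI\times0$. It is graded, $G$-equivariant and of finite type.

The structure map $\cO_X\to\cS_0\times\cO_X/\cJ$ is injective because $\cJ\cap\cN=0$, and it maps $\cJ$ onto $\cJ\times0$. A nonempty product of generators of total degree $0$ can be regrouped as a product of sections of the sheaves $\cF_n\cI^n\times0$. By \eqref{eq:deep}, it lies in $\cJ\times0$. This proves (i).

On $U$ the factor $\cO_X/\cJ$ vanishes, $\cF_1$ restricts to $\cL$ and $\cI$ restricts to $\cL^{-1}$. This proves (ii).

We lift $s\in V$ to $(s,0)$. Inverting this section kills the second factor. For $s\in B$, exactness of localization and Step~1 then give $\cR[s^{-1}]=\cS[s^{-1}]$. By \eqref{eq:loc}, the locus where $s$ does not vanish lies over $U_s$. Conversely, $s$ is a unit of $\cR$ over $U_s$, by (ii). This proves (iii).
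\end{proof}

\begin{example}\label{ex:line}
Let $X=\Spec K[x]$, $U=X_x$ and $\cL=\cO_U$, so that $\cS$ corresponds to $K[x^{\pm1},t^{\pm1}]$, and let $V=Kt$. We may take $N=1$, with $\cF_1$ generated by $a=x^{-1}t$, $\cJ$ by $x$, and $\cI$ by $b=x^2t^{-1}$. Then $\cR$ corresponds to $K[a,b]$, with $x=ab$ and $t=a^2b$. The fibre over the origin contains three orbits. Thus the quotients that we construct are good, but in general not geometric.
\end{example}

\subsection{An open cover}

Let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$. Suppose that $X=U_1\cup\dots\cup U_r$, where the $U_i$ are nonempty and $G$-quasi-projective. For each $i$, choose $\cL_i$, $V_i$, $B_i$ and $\cR^{(i)}$ as in Proposition~\ref{prop:algebra}. Let $B$ be the disjoint union of the $B_i$, and write $U_s=(U_i)_s$ for $s\in B_i$. Put
\[\cR=\cR^{(1)}\otimes_{\cO_X}\dots\otimes_{\cO_X}\cR^{(r)},\qquad\pi\colon\hX=\Spec_X\cR\to X.\]
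The algebra $\cR$ is graded by $\ZZ^r$, so $G\times\Gm^r$ acts on $\hX$.

\begin{theorem}\label{thm:presentation}
\begin{enumerate}
\item The morphism $\pi$ is a $G$-equivariant good quotient by $\Gm^r$.
\item $\cR_{de_i}|_{U_i}=\cL_i^d$ for all $d\in\ZZ$, and $V_i\subseteq\Gamma(X,\cR_{e_i})$.
\item For $s\in B$ one has $\hX_s=\pi^{-1}(U_s)$. The scheme $\hX$ is quasi-affine.
\end{enumerate}
\end{theorem}

\begin{proof}
The component of degree $(d_1,\dots,d_r)$ of $\cR$ is $\bigotimes_i\cR^{(i)}_{d_i}$. So (i) and (ii) follow from Proposition~\ref{prop:algebra}. For $s\in B_i$, the function $s$ is pulled back from $\Spec_X\cR^{(i)}$, whence $\hX_s=\pi^{-1}(U_s)$. These open subschemes are affine, since $\pi$ and $U_s$ are affine, and they cover $\hX$. Therefore $\hX$ is quasi-affine.
\end{proof}

\begin{corollary}\label{cor:torus-quotient}
A scheme is a good quotient of a quasi-affine scheme by a split torus if and only if its diagonal is affine.
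\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:presentation} to a finite affine open cover, with $G$ trivial. The converse is Lemma~\ref{lem:serre}(ii).
\end{proof}

\section{The toric prevariety of a graded polynomial ring}\label{sec:ambient}

Let $V_1,\dots,V_p$ be nonzero finite-dimensional vector spaces, called \emph{blocks}, each with a basis and with a degree in $\ZZ^r$. Write
\[K[z]=K[z_1,\dots,z_n]=\Sym(V_1\oplus\dots\oplus V_p),\]
where the $z_j$ are the basis vectors, and let $w_j\in\ZZ^r$ be the degree of $z_j$. We assume that $p\geq r$, that $V_i$ has degree $e_i$ for $i\leq r$, and that $w_1+\dots+w_n=0$. The group $H=\prod_b\GL(V_b)$ acts on $K[z]$ by graded automorphisms.

\subsection{Charts}
Put $M=\{m\in\ZZ^n\mid\sum_jm_jw_j=0\}$. For $I\subseteq\{1,\dots,n\}$, put
\[P_I=\{m\in M\mid m_j\geq0\text{ for all }j\notin I\},\qquad Y_I=\Spec K[P_I].\]
The monoid $P_I$ is saturated, and it is finitely generated by Gordan's lemma. It generates $M$, since $(1,\dots,1)\in M$.

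\begin{definition}\label{def:full}
Let $1\leq i\leq r$. A subset $I\subseteq\{1,\dots,n\}$ is \emph{$i$-full} if it is the support of a monomial of degree $de_i$ for some $d\geq1$. Equivalently, $e_i=\sum_{j\in I}c_jw_j$ with all $c_j\in\QQ_{>0}$.
\end{definition}

Let $Y^i=\Proj\bigoplus_{d\geq0}K[z]_{de_i}$. This is a quasi-projective scheme with an action of $H$. If $z^a$ is a monomial of degree $de_i$, $d\geq1$, with support $I$, then $D_+(z^a)=Y_I$. So $Y^i$ is a toric variety with torus $\Spec K[M]$. It is covered by the $Y_I$ with $I$ $i$-full, and $Y_I\cap Y_J=Y_{I\cup J}$ in $Y^i$ for such subsets.

For $y\in Y^i$, let $I(y)$ be the union of the supports of the monomials of degree $de_i$, $d\geq1$, that do not vanish at $y$. Then $I(y)$ is $i$-full, and for every $i$-full subset $I$,
\begin{equation}\label{eq:support}
y\in Y_I\iff I\subseteq I(y).
\end{equation}

\begin{lemma}\label{lem:full}
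\begin{enumerate}
\item Let $I\subseteq J$. If $I$ is $i$-full and $l$-full, and $J$ is $i$-full, then $J$ is $l$-full.
\item Whether $I$ is $l$-full depends only on the set of blocks that $I$ meets.
\item For $y\in Y^i(\overline K)$ and $h\in H(\overline K)$, the subsets $I(y)$ and $I(hy)$ meet the same blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $e_i=\sum_Ia_jw_j=\sum_Jb_jw_j$ and $e_l=\sum_Ic_jw_j$ with positive rational coefficients, and put $a_j=c_j=0$ for $j\in J\smallsetminus I$. Then $e_l=\sum_J(c_j+\varepsilon(b_j-a_j))w_j$, and all these coefficients are positive for small rational $\varepsilon>0$.

(ii) The variables of a block have the same degree.

(iii) The subset $I(y)$ meets the block $V_b$ if and only if the ideal $V_bK[z]$ contains an element of degree $de_i$, $d\geq1$, that does not vanish at $y$. This ideal is $H$-stable.
\end{proof}

\subsection{Gluing}

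\begin{proposition}\label{prop:ambient}
The $Y^i$ glue to a toric prevariety $Y$ with an action of $H$, in such a way that the following hold.
\begin{enumerate}
\item Each $Y^i$ is an $H$-stable open subscheme of $Y$.
\item If $I$ is $i$-full and $l$-full, the charts $Y_I\subseteq Y^i$ and $Y_I\subseteq Y^l$ are identified by the identity map.
\item For $y\in Y$, the subset $I(y)$ does not depend on the choice of $i$ with $y\in Y^i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y^{il}\subseteq Y^i$ be the union of the $Y_I$ such that $I$ is both $i$-full and $l$-full. By \eqref{eq:support} and Lemma~\ref{lem:full}(i),
\begin{equation}\label{eq:overlap}
Y^{il}=\{y\in Y^i\mid I(y)\text{ is $l$-full}\}.
\end{equation}
The formula $Y_I\cap Y_J=Y_{I\cup J}$ holds in both $Y^i$ and $Y^l$. Hence the identity maps of these charts glue to an isomorphism $Y^{il}\to Y^{li}$. It preserves $I(y)$, which on both sides is the largest subset $I$ that is $i$-full and $l$-full and satisfies $y\in Y_I$. By \eqref{eq:overlap}, it therefore maps $Y^{il}\cap Y^{im}$ onto $Y^{li}\cap Y^{lm}$. The cocycle condition holds near a point $y$ of this intersection, because all three maps are the identity of $Y_{I(y)}$. The resulting scheme $Y$ is a toric prevariety with torus $\Spec K[M]$.

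The group $H$ is smooth, so \eqref{eq:overlap} and Lemma~\ref{lem:full}(ii), (iii) show that $Y^{il}$ is $H$-stable. The function field of $Y^i_{\overline K}$ is the fraction field of $\overline K[M]$, a subfield of $\overline K(z)$. An element of $H(\overline K)$ acts on it by restriction of its action on $\overline K(z)$, hence independently of $i$. As $Y^{il}$ is separated and geometrically integral, the isomorphism $Y^{il}\to Y^{li}$ commutes with $H(\overline K)$, and so it is $H$-equivariant. Thus the actions glue.
\end{proof}

The diagonal torus of $H$ acts on $Y$ through its quotient $\Spec K[M]$. So a nonempty $H$-stable open subscheme $Z\subseteq Y$ is again a toric prevariety. We call an action of $G$ on such a $Z$ \emph{linear} if it comes from a homomorphism $G\to H$.

\section{The embedding theorem}\label{sec:embedding}

\begin{theorem}\label{thm:embedding}
Let $X$ be a scheme with affine diagonal and with an action of $G$. Let $X=U_1\cup\dots\cup U_r$ be a cover by nonempty $G$-quasi-projective open subschemes. There exist a toric prevariety $Z$ with a linear action of $G$, a $G$-equivariant closed immersion $\varphi\colon X\to Z$, and a cover $Z=Z_1\cup\dots\cup Z_r$ by quasi-projective open subschemes, stable under $G$ and under the torus, with the following properties.
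\begin{enumerate}
\item $\varphi^{-1}(Z_i)=U_i$ for every $i$.
\item For every $k\geq1$, if any $k$ points of $X$ lie in a common $U_i$, then any $k$ points of $Z$ lie in a common $Z_i$. In that case $Z$ is $A_k$, and it is a toric variety if $k\geq2$.
\end{enumerate}
If $G$ is diagonalizable, one can arrange that it acts on $Z$ through a homomorphism to the torus of $Z$.
\end{theorem}

\begin{proof}
We use the notation of Theorem~\ref{thm:presentation}, and we put $A=\Gamma(\hX,\cO_{\hX})=\bigoplus_{w\in\ZZ^r}\Gamma(X,\cR_w)$.

\emph{Step 1: coordinates.} For $s\in B$ we have $A[s^{-1}]=\Gamma(\hX_s,\cO)=\Gamma(U_s,\cR)$, by Theorem~\ref{thm:presentation}(iii). This $K$-algebra is finitely generated. So we can complete $V_1,\dots,V_r$ to a finite list of nonzero finite-dimensional $G$-submodules of homogeneous components of $A$ which, together with $s^{-1}$, generate $A[s^{-1}]$ for every $s\in B$. Take these modules as blocks, with the basis $B_i$ for $V_i$, $i\leq r$. Add a one-dimensional trivial block, mapped to $0\in A$, whose degree is chosen so that the degrees of all the variables have sum zero.

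We are now in the situation of Section~\ref{sec:ambient}. We have a homomorphism $G\to H$ and a graded $G$-equivariant homomorphism
\[K[z]\to A,\qquad z_j\mapsto f_j.\]
We regard $B$ as a subset of $\{1,\dots,n\}$, so that $f_s=s$ for $s\in B$. By construction,
\begin{equation}\label{eq:surj}
K[z][z_s^{-1}]\to\Gamma(U_s,\cR)\quad\text{is surjective for every }s\in B.
\end{equation}
If $G$ is diagonalizable, we choose all the bases, including the $B_i$, to consist of eigenvectors. Then $G$ maps to the diagonal torus of $H$.

\emph{Step 2: the local embeddings.} Let $Y$ be the toric prevariety of Proposition~\ref{prop:ambient}, and put
\[Z_i'=\bigcup_{s\in B_i}D_+(z_s)\subseteq Y^i.\]
This is the locus where the elements of $V_i$ do not all vanish, so it is $H$-stable. By Theorem~\ref{thm:presentation}(ii), we have a graded homomorphism $\bigoplus_{d\geq0}K[z]_{de_i}\to\bigoplus_{d\geq0}\Gamma(U_i,\cL_i^d)$. As $V_i$ generates $\cL_i$, it defines a $G$-equivariant morphism $\varphi_i\colon U_i\to Z_i'$. For $s\in B_i$ one has $\varphi_i^{-1}(D_+(z_s))=U_s$, and the corresponding ring homomorphism is the degree-zero part of \eqref{eq:surj}. So $\varphi_i$ is a closed immersion.

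\emph{Step 3: supports.} For $x\in X$, let $J(x)$ be the set of indices $j$ such that $f_j$ is a unit of the stalk $\cR_x$. We claim that
\begin{equation}\label{eq:units}
I(\varphi_i(x))=J(x)\qquad\text{for all }x\in U_i.
\end{equation}
Choose $s\in B_i$ with $x\in U_s$; then $f_s$ is a unit of $\cR_x$. A monomial $z^a$ of degree $de_i$, $d\geq1$, does not vanish at $\varphi_i(x)$ if and only if $f^af_s^{-d}$ is a unit of $\cO_{X,x}$. In that case every $f_j$ dividing the monomial is a unit of $\cR_x$. Hence $I(\varphi_i(x))\subseteq J(x)$.

Conversely, let $j\in J(x)$. The inverse of $f_j$ is homogeneous of degree $-w_j$. By \eqref{eq:surj}, it is an $\cO_{X,x}$-linear combination of elements $f^af_s^{-d}$ of degree $-w_j$, with nonnegative exponents $a$ and with $d\geq1$. So the elements $f_jf^af_s^{-d}$ generate the unit ideal of $(\cR_0)_x=\cO_{X,x}$. This ring is local, so one of them is a unit. The corresponding monomial $z_jz^a$ has degree $de_i$ and does not vanish at $\varphi_i(x)$. Hence $j\in I(\varphi_i(x))$, which proves \eqref{eq:units}.

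\emph{Step 4: gluing.} Let $x\in U_i\cap U_l$ and $I=J(x)$. By \eqref{eq:units}, $I$ is $i$-full and $l$-full, and $\varphi_i$ and $\varphi_l$ both map a neighbourhood of $x$ into the chart $Y_I$ of $Y$. On this neighbourhood the $f_j$, $j\in I$, are units of $\cR$, and both morphisms are given by
\[K[P_I]\to\cR_0=\cO_X,\qquad z^m\mapsto f^m.\]
So the $\varphi_i$ glue to a $G$-equivariant morphism $\varphi\colon X\to Y$, with $I(\varphi(x))=J(x)$ for all $x\in X$.

We check that $\varphi^{-1}(Z_i')=U_i$. Suppose that $\varphi(x)\in D_+(z_s)$ with $s\in B_i$. Then $s\in I(\varphi(x))=J(x)$, so $f_s$ vanishes nowhere on $\pi^{-1}(x)$. This fibre is nonempty, and $\hX_s=\pi^{-1}(U_s)$. Therefore $x\in U_s\subseteq U_i$. The other inclusion is clear. By Step~2, $\varphi$ is thus a closed immersion of $X$ into $Z_1'\cup\dots\cup Z_r'$.

\emph{Step 5: shrinking.} Put
\[Z=\bigcup_{x\in X}\ \bigcap_{i\,:\,x\in U_i}Z_i',\qquad Z_i=Z\cap Z_i'.\]
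Then $Z$ is an $H$-stable open subscheme of $\bigcup_iZ_i'$ containing $\varphi(X)$. So $Z$ is a toric prevariety with a linear action of $G$, and $\varphi\colon X\to Z$ is a closed immersion satisfying (i). Each $Z_i$ is $H$-stable, and it is quasi-projective because it is open in $Y^i$.

Let $y_1,\dots,y_k\in Z$. By the definition of $Z$, there are $x_1,\dots,x_k\in X$ such that $x_t\in U_i$ implies $y_t\in Z_i$, for all $t$ and $i$. If the $x_t$ lie in a common $U_i$, then the $y_t$ lie in the quasi-projective scheme $Z_i$, hence in an affine open subscheme of $Z$. With Lemma~\ref{lem:Ak}(ii), this proves (ii).
\end{proof}

\section{Subschemes of toric varieties}\label{sec:consequences}

\subsection{The $A_k$ property}

\begin{theorem}\label{thm:Ak}
Let $X$ be a scheme of finite type over $K$.
\begin{enumerate}
\item There is a closed immersion of $X$ into a toric variety if and only if $X$ is $A_2$.
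\item For $k\geq2$, there is a closed immersion of $X$ into an $A_k$ toric variety if and only if $X$ is $A_k$.
\item If $X$ has affine diagonal, in particular if $X$ is separated, there is a closed immersion of $X$ into a toric prevariety.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:embedding} with $G$ trivial. For (iii), take any finite affine open cover. If $X$ is $A_k$ with $k\geq2$, then by Lemma~\ref{lem:Ak}(i), (ii) it is separated and has a finite affine open cover such that any $k$ points lie in a common member. This gives the immersion in (ii). Conversely, a closed subscheme of an $A_k$ scheme is $A_k$. Finally, (i) is the case $k=2$ of (ii), by Lemma~\ref{lem:Ak}(iii).
\end{proof}

\begin{remark}\label{rem:nonnormal-ambient}
The problem in \cite[\S1]{FGP} is also posed for non-normal ambient toric varieties. If these are understood as separated schemes glued from the spectra of affine semigroup rings, they give the same class of subschemes. Indeed, let $\Spec K[P]$ and $\Spec K[Q]$ be two charts, and let $m$ be the character given by the proof of Lemma~\ref{lem:Ak}(iii) for their normalizations. After replacing $m$ by a positive multiple, we have $m\in P$ and $-m\in Q$. Then $m$ defines an affine morphism from the union of the two charts to $\PP^1$. So such an ambient space is $A_2$.
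\end{remark}

\begin{corollary}\label{cor:trop}
Let $K$ be complete for a nonarchimedean valuation, and let $X$ be an $A_2$ scheme over $K$. The natural map from the Berkovich analytification $X^{\mathrm{an}}$ to the inverse limit of the tropicalizations of all the toric embeddings of $X$ is a homeomorphism.
\end{corollary}

\begin{proof}
By \cite[Thm.~1.2]{FGP}, this holds for every closed subscheme of a toric variety. Apply Theorem~\ref{thm:Ak}(i).
\end{proof}

\subsection{Group actions}

\begin{theorem}\label{thm:diag}
Let $G$ be diagonalizable, and let $X$ be a separated scheme with an action of $G$. Consider the equivariant closed immersions of $X$ into toric prevarieties $Z$ on which $G$ acts through a homomorphism to the torus.
\begin{enumerate}
\item Such an immersion exists if and only if $X$ is covered by $G$-stable affine open subschemes.
\item Such an immersion exists with $Z$ separated if and only if any two points of $X$ lie in a common $G$-quasi-projective open subscheme.
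\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:embedding} and Lemma~\ref{lem:Ak}(i). Conversely, the preimages in $X$ of the invariant affine open subschemes of $Z$ are affine and $G$-stable. If $Z$ is separated, the union of two of them has an equivariant affine morphism to $\PP^1$, by Lemma~\ref{lem:Ak}(iii). The pullback of $\cO(1)$ is then ample and $G$-linearized.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $K$ be algebraically closed, let $G$ be smooth and connected, and let $X$ be a normal variety with an action of $G$. There is an equivariant closed immersion of $X$ into a toric prevariety $Z$ with a linear action of $G$ such that, for every $k\geq1$, $Z$ is $A_k$ if and only if $X$ is $A_k$. In particular, $Z$ is a toric variety if $X$ is $A_2$.
\end{theorem}

\begin{proof}
We use three known results. First, a normal variety has only finitely many maximal quasi-projective open subvarieties \cite[Thm.~1]{Benoist}; call them $U_1,\dots,U_r$. Second, if $U\subseteq X$ is open and quasi-projective, so is $G\cdot U$ \cite[Cor.~3]{Benoist}. Hence the $U_i$ are $G$-stable. Third, a normal quasi-projective $G$-variety has an equivariant immersion into a projective space, hence an ample $G$-linearized invertible sheaf \cite[Thm.~1]{Sumihiro}. So Theorem~\ref{thm:embedding} applies to the cover by the $U_i$.

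Every affine open subscheme of $X$ is contained in some $U_i$. Thus, if $X$ is $A_k$, so is $Z$, by Theorem~\ref{thm:embedding}(ii). The converse holds because $X$ is closed in $Z$.
\end{proof}

\begin{remark}\label{rem:sharp}
Without normality, the ambient space in Theorem~\ref{thm:Ak}(ii) must be allowed to depend on $k$. A normal variety which is $A_k$ for every $k$ is quasi-projective \cite[Cor.~2]{Benoist}, whereas there are non-normal varieties which are $A_k$ for every $k$ and are not quasi-projective; see \cite[\S6]{Ferrand} and the introduction of \cite{Benoist}.
\end{remark}

\section{Algebraic spaces and stacks}\label{sec:stacks}

In this section $K$ has characteristic zero and $\cX$ is an algebraic stack. In Proposition~\ref{prop:algebra}, a torus action arose from two sheaves whose product lies in $\cO_X$. We now use in the same way a coherent sheaf of arbitrary rank and its dual.

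\subsection{The quotient attached to a coherent sheaf}

Let $\cF$ be a coherent sheaf on $\cX$ and $\cF^\vee$ its dual. Choose $d\geq1$ with $\bigwedge^{d+1}\cF=0$. Let $E=K^d$, with basis $(v_i)$ and dual basis $(v_i^*)$, and put
\[\cC=\Sym_{\cO_\cX}\bigl((\cF\otimes_KE)\oplus(\cF^\vee\otimes_KE^*)\bigr).\]
For local sections $f$ of $\cF$ and $\lambda$ of $\cF^\vee$, the section $\langle f,\lambda\rangle=\sum_i(f\otimes v_i)(\lambda\otimes v_i^*)$ of $\cC$ is invariant under $\GL_d$. Let $\cA(\cF)$ be the quotient of $\cC$ by the relations $\langle f,\lambda\rangle=\lambda(f)$, and put $W(\cF)=\Spec_\cX\cA(\cF)$.

A point of $W(\cF)$ over $x\colon S\to\cX$ consists of linear forms $\alpha_1,\dots,\alpha_d$ on $x^*\cF$ and $\beta_1,\dots,\beta_d$ on $x^*(\cF^\vee)$, subject to the condition that
\begin{equation}\label{eq:span}
\lambda=\sum_{i=1}^d\beta_i(\lambda)\,\alpha_i\quad\text{as linear forms on }x^*\cF,
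\end{equation}
for every local section $\lambda$ of $x^*(\cF^\vee)$.

\begin{lemma}\label{lem:invariants}
The morphism $W(\cF)\to\cX$ is a good quotient by $\GL_d$.
\end{lemma}

\begin{proof}
We first show that the homomorphism
\[\Sym(\cF\otimes\cF^\vee)\to\cC^{\GL_d},\qquad f\otimes\lambda\mapsto\langle f,\lambda\rangle,\]
is an isomorphism. This can be checked on a smooth affine cover. The action of the scalars shows that invariants occur only in bidegrees $(n,n)$. In such a bidegree they form the module of coinvariants
\begin{equation}\label{eq:coinv}
\Bigl(\cF^{\otimes n}\otimes(\cF^\vee)^{\otimes n}\otimes_K\End_{\GL_d}(E^{\otimes n})\Bigr)_{\mathfrak S_n\times\mathfrak S_n}.
\end{equation}
By Schur--Weyl duality \cite[Ch.~9]{Procesi}, the map $K[\mathfrak S_n]\to\End_{\GL_d}(E^{\otimes n})$ is surjective. Its kernel $\mathfrak a$ is zero if $n\leq d$, and otherwise it is the two-sided ideal generated by the antisymmetrizer on $d+1$ letters. The ideal $\mathfrak a$ is a direct factor of $K[\mathfrak S_n]$, and it kills $\cF^{\otimes n}$ because $\bigwedge^{d+1}\cF=0$. So \eqref{eq:coinv} does not change if we replace $\End_{\GL_d}(E^{\otimes n})$ by $K[\mathfrak S_n]$. It then becomes $(\cF^{\otimes n}\otimes(\cF^\vee)^{\otimes n})_{\mathfrak S_n}=\Sym^n(\cF\otimes\cF^\vee)$, and this identification is the homomorphism above.

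By definition, $\cA(\cF)$ is the base change of $\cC$ along the evaluation map $\Sym(\cF\otimes\cF^\vee)\to\cO_\cX$. As $\GL_d$ is linearly reductive, taking invariants commutes with this base change. Hence $\cA(\cF)^{\GL_d}=\cO_\cX$.
\end{proof}

\subsection{Quasi-affine presentations}

\begin{theorem}\label{thm:stacks}
The stack $\cX$ has affine diagonal if and only if there is a good quotient $W\to\cX$ by a group $H=\GL_{d_0}\times\GL_d$, with $W$ a quasi-affine scheme of finite type.
\end{theorem}

\begin{proof}
The condition implies that the diagonal is affine, by Lemma~\ref{lem:serre}(ii). Conversely, assume that $\cX$ has affine diagonal, and choose a smooth surjection $u\colon U\to\cX$ with $U$ affine. The morphism $u$ is affine and of finite type.

\emph{Step 1: evaluation forms.} Let $\cF\subseteq u_*\cO_U$ be a coherent subsheaf. Let $x\colon\Spec\Omega\to\cX$ be a geometric point, and let $U_x=U\times_\cX\Spec\Omega$. This is a nonempty affine scheme with ring $x^*u_*\cO_U$. Evaluation at a point $y\in U_x(\Omega)$ gives a linear form $\varepsilon_y$ on $x^*\cF$.

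The form $\varepsilon_y$ is the pullback of the adjunction map $u^*\cF\to\cO_U$. As $u$ is flat, this map is a section of $(u^*\cF)^\vee=u^*(\cF^\vee)$. So $\varepsilon_y$ comes from an element of $x^*(\cF^\vee)$. By \eqref{eq:span}, for every $\Omega$-point $(\alpha,\beta)$ of $W(\cF)$ over $x$,
\begin{equation}\label{eq:ev}
\varepsilon_y\in\Omega\alpha_1+\dots+\Omega\alpha_d\qquad\text{for all }y\in U_x(\Omega).
\end{equation}

\emph{Step 2: removing the stabilizers.} Choose a coherent subsheaf $\cF_0\subseteq u_*\cO_U$ that contains $1$ and generates $u_*\cO_U$ as an algebra. Put $W_0=W(\cF_0)$, formed with an integer $d_0$. We claim that $W_0$ is an algebraic space.

An automorphism of a geometric point $(x,\alpha,\beta)$ of $W_0$ is an element $g\in\Aut(x)$ which fixes the $\alpha_i$ and the $\beta_i$. Let $y\in U_x(\Omega)$. By \eqref{eq:ev}, $g$ fixes $\varepsilon_y$, that is, $\varepsilon_{gy}=\varepsilon_y$. Since $x^*\cF_0$ generates the ring of $U_x$, this gives $gy=y$. The group $\Aut(x)$ acts freely on $U_x(\Omega)$ because $U$ is a scheme, so $g=1$.

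In characteristic zero the stabilizers are reduced, so they are trivial group schemes. The inertia of $W_0$ is thus of finite type with trivial fibres over $W_0$. It is therefore a monomorphism; having a section, it is an isomorphism. This proves the claim.

\emph{Step 3: an affine scheme over $W_0$.} For a quasi-coherent subsheaf $\cF\subseteq u_*\cO_U$ containing $\cF_0$, let $S(\cF)\to W_0$ be the affine morphism classifying the linear forms $\gamma$ on the pullback of $\cF$ such that $\gamma(1)=1$. Put $S=S(u_*\cO_U)$. It is a quasi-compact quasi-separated algebraic space, and it is the inverse limit, with affine transition maps, of the $S(\cF)$ with $\cF$ coherent.

The space $S$ is affine over $\cX$, so $S'=S\times_\cX U$ is affine over $U$. Hence $S'$ is an affine scheme. The projection $v\colon S'\to S$ is affine, and $v_*\cO_{S'}$ is the pullback of $u_*\cO_U$ to $S$. The universal form $\gamma$ is a retraction of $\cO_S\to v_*\cO_{S'}$. By Lemma~\ref{lem:serre}(i), $S$ is affine.

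If an inverse limit of quasi-compact quasi-separated algebraic spaces with affine transition maps is affine, then so is some term \cite[Tag~07SQ]{Stacks}. We can therefore fix a coherent $\cF$ such that $S(\cF)$ is an affine scheme.

\emph{Step 4: conclusion.} Put $W=W_0\times_\cX W(\cF)$, where $W(\cF)$ is formed with an integer $d$. This is an algebraic space of finite type, affine over $\cX$. By Lemma~\ref{lem:invariants} and linear reductivity,
\[\bigl(\cA(\cF_0)\otimes\cA(\cF)\bigr)^{\GL_{d_0}\times\GL_d}=\cA(\cF_0)^{\GL_{d_0}}\otimes\cA(\cF)^{\GL_d}=\cO_\cX.\]
So $W\to\cX$ is a good quotient by $H$.

Let $\alpha_1,\dots,\alpha_d$ be the universal forms on $W(\cF)$, and consider the functions $t_i=\alpha_i(1)$ on $W$. They have no common zero, by \eqref{eq:ev} and because $\varepsilon_y(1)=1$. On $W_{t_i}$, the form $\alpha_i/t_i$ defines a morphism $W_{t_i}\to S(\cF)$ over $W_0$. Its source and its target are affine over $W_0$, so this morphism is affine. Hence $W_{t_i}$ is an affine scheme. The $W_{t_i}$ cover $W$, so $W$ is a quasi-affine scheme.
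\end{proof}

In the terminology of \cite{Alper}, the induced morphism $[W/H]\to\cX$ is a good moduli space morphism.

\begin{corollary}\label{cor:spaces}
Let $X$ be an algebraic space with affine diagonal and with an action of $G$. There are a product $H$ of two general linear groups, a quasi-affine scheme $\hX$ with an action of $G\times H$, and a $G$-equivariant good quotient $\hX\to X$ by $H$.
\end{corollary}

\begin{proof}
The stack $\cX=[X/G]$ has affine diagonal, because $G$ is affine and $X$ has affine diagonal. Let $W\to\cX$ be given by Theorem~\ref{thm:stacks}, and put $\hX=W\times_\cX X$. Then $\hX\to X$ is a $G$-equivariant good quotient by $H$. The morphism $\hX\to W$ is a $G$-torsor, hence affine, so $\hX$ is quasi-affine.
\end{proof}

\section{List of generalizations}\label{sec:generalizations}

We compare our statements with the earlier ones.

\begin{enumerate}[label=(\arabic*),nosep,leftmargin=*]
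\item The two embedding theorems of \cite{Wl}, into toric varieties and into toric prevarieties, extend from normal varieties to separated schemes of finite type over any field (Theorem~\ref{thm:Ak}(i), (iii)).
\item The $A_k$ embedding theorem, proved in \cite{Hau02} for $\QQ$-factorial varieties, holds for all $A_k$ schemes (Theorem~\ref{thm:Ak}(ii)). The ambient space is in general singular.
\item The equivariant embedding of \cite{Hau00} extends from normal complex $\mathbb{C}^*$-varieties to all separated schemes with an action of a diagonalizable group that are covered by stable affine open subschemes (Theorem~\ref{thm:diag}).
\item The equivariant embeddings of \cite[Thm.~3]{Hau02} exist without divisoriality, provided that one no longer asks the ambient space to be smooth or to have affine diagonal (Theorem~\ref{thm:normal}).
\item The tropical limit theorem \cite[Thm.~1.2]{FGP} applies to every $A_2$ scheme (Corollary~\ref{cor:trop}).
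\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ANH}
Annette A'Campo-Neuen and J\"urgen Hausen, \emph{Toric prevarieties and subtorus actions}, Geom. Dedicata \textbf{87} (2001), 35--64.

\bibitem{Alper}
Jarod Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier (Grenoble) \textbf{63} (2013), 2349--2402.

\bibitem{ADHL}
Ivan Arzhantsev, Ulrich Derenthal, J\"urgen Hausen, and Antonio Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics, vol.~144, Cambridge University Press, 2015.

\bibitem{Benoist}
Olivier Benoist, \emph{Quasi-projectivity of normal varieties}, Int. Math. Res. Not. IMRN (2013), no.~17, 3878--3885; arXiv:1112.0975.

\bibitem{BH}
Florian Berchtold and J\"urgen Hausen, \emph{Bunches of cones in the divisor class group: a new combinatorial language for toric varieties}, Int. Math. Res. Not. (2004), no.~6, 261--302.

\bibitem{BS}
Holger Brenner and Stefan Schr\"oer, \emph{Ample families, multihomogeneous spectra, and algebraization of formal schemes}, Pacific J. Math. \textbf{208} (2003), 209--230.

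\bibitem{Cox}
David A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem{CLS}
David A. Cox, John B. Little, and Henry K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem{Ferrand}
Daniel Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem{FGP}
Tyler Foster, Philipp Gross, and Sam Payne, \emph{Limits of tropicalizations}, Israel J. Math. \textbf{201} (2014), 835--846; arXiv:1211.2718.

\bibitem{Gross}
Philipp Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017), 501--522.

\bibitem{Hau00}
J\"urgen Hausen, \emph{On W\l odarczyk's embedding theorem}, Internat. J. Math. \textbf{11} (2000), 811--836; arXiv:math/0005084.

\bibitem{Hau02}
J\"urgen Hausen, \emph{Equivariant embeddings into smooth toric varieties}, Canad. J. Math. \textbf{54} (2002), 554--570; arXiv:math/0005086.

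\bibitem{HS}
J\"urgen Hausen and Stefan Schr\"oer, \emph{On embeddings into toric prevarieties}, Proc. Amer. Math. Soc. \textbf{132} (2004), 681--685.

\bibitem{KSU}
Alex K\"uronya, Pedro Souza, and Martin Ulirsch, \emph{Tropicalization of toric prevarieties}, arXiv:2107.03139.

\bibitem{LMB}
G\'erard Laumon and Laurent Moret-Bailly, \emph{Champs alg\'ebriques}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~39, Springer, 2000.

\bibitem{Procesi}
Claudio Procesi, \emph{Lie groups: an approach through invariants and representations}, Universitext, Springer, 2007.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Sumihiro}
Hideyasu Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem{Totaro}
Burt Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

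\bibitem{Wl}
Jaros\l aw W\l odarczyk, \emph{Embeddings in toric varieties and prevarieties}, J. Algebraic Geom. \textbf{2} (1993), 705--726.

\end{thebibliography}
\end{document}
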